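\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\prt}{\partial}
\newcommand{\Proof}{\noindent\textit{Proof.}\hspace{2mm}}
\newcommand{\Remark}{\noindent\textit{Remark.}\hspace{2mm}}
\newcommand{\qeda}{\hfill$\square$\medskip}

\begin{document}
\title{\bf A Gaussian barrier for single-point initial blow-up\\
in parabolic equations with degenerate absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q>1$, let $h(t)=e^{-\omega(t)/t}$ with $\omega$ continuous and
nondecreasing, and let $u_k$ solve $\prt_tu-\Delta u+h(t)u^q=0$ in
$\R^N\times(0,\infty)$ with initial data $k\delta_0$. Shishkov and V\'eron
proved, by iterating local energy estimates, that $\lim_{k\to\infty}u_k$ is
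singular only at $(0,0)$ if $\sqrt\omega$ satisfies the Dini condition. We
obtain their theorem from one application of the maximum principle, with an
explicit supersolution of the linear heat equation. The proof also gives a
pointwise Gaussian bound. The same barrier applies to exponential absorption and
to the porous media equation, where it improves the Dini exponent.
\end{abstract}

\section{Introduction}

Let $N\ge1$, $q>m\ge1$, and let $h$ be positive and continuous on $(0,\infty)$
and integrable near $0$. We are concerned with nonnegative solutions of
\begin{equation}\label{eq}
\prt_tu-\Delta u^m+h(t)u^q=0\quad\text{in }Q=\R^N\times(0,\infty).
\end{equation}
The absorption keeps them below the flat solution
\begin{equation}\label{U}
U(t)=\big((q-1)H(t)\big)^{-1/(q-1)},\qquad H(t)=\int_0^th(s)\,ds.
\end{equation}
Suppose that the fundamental solutions $u_k$, with initial data $k\delta_0$,
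exist for all $k>0$; this is understood whenever we speak of their limit. As
$k\to\infty$ they increase to a solution $u_\infty\le U$. This solution is
singular at $(0,0)$, since $u_\infty\ge u_k$ for all $k$ gives
\[
\lim_{t\to0}\int_{|x|<\delta}u_\infty(x,t)\,dx=\infty\qquad\forall\,\delta>0 .
\]
The problem is to decide whether diffusion carries the singularity to other
points of the initial hyperplane before a weak absorption can stop it. One speaks
of\medskip

\noindent(i) \emph{complete initial blow-up} if $u_\infty=U$;\smallskip

\noindent(ii) \emph{single-point initial blow-up} if $u_\infty(x,t)\to0$ as
$t\to0$ for every $x\ne0$.\medskip

For the semilinear heat equation
\begin{equation}\label{heat}
\prt_tu-\Delta u+h(t)u^q=0,
\end{equation}
Marcus and V\'eron \cite{MV} found that (i) holds when $h(t)=e^{-\kappa/t}$,
$\kappa>0$. In the opposite direction, the main theorem of Shishkov and V\'eron
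\cite[Theorems 1.2 and 3.1]{SV}, announced in \cite{SVnote}, reads as follows.

\begin{theorem}\label{T1}
Let $q>1$ and $h(t)=e^{-\omega(t)/t}$, where $\omega\ge0$ is continuous and
nondecreasing and
\begin{equation}\label{dini}
\int_0^1\frac{\sqrt{\omega(s)}}{s}\,ds<\infty .
\end{equation}
Then single-point initial blow-up occurs for \eqref{heat}.
\end{theorem}

Their proof regularizes the initial data and derives coupled differential
inequalities for several local energies. An induction over successive scales then
lowers a doubly exponential energy bound, at the price of a shift in space at
each step. Energy estimates are also the tool in later work on related elliptic
problems \cite{MS,Sh}, and we know of no other proof of Theorem~\ref{T1}.

Our purpose is to give a short proof, with no energy estimate and no iteration.
From the equation we keep only two facts: $u_k$ is a subsolution of the heat
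equation, and $u_k\le U$. We write the second as $u_k\le e^{\sigma^2(t)/t}$, where
$\sigma$ is essentially a multiple of $\sqrt\omega$, and compare $u_k$ with the
moving Gaussian
\begin{equation}\label{gauss}
\exp\left(\frac{8\sigma^2(t)-(y-\rho(t))^2}{4t}\right),\qquad
\rho(t)=2\int_0^t\frac{\sigma(s)}{s}\,ds .
\end{equation}
The Dini integral is the distance travelled by its centre. The comparison also
yields
\begin{equation}\label{rate}
\limsup_{t\to0}\ t\,\ln\Big(\sup_{|x|\ge\delta}u_\infty(x,t)\Big)
\le-\frac{\delta^2}{4}\qquad\forall\,\delta>0,
\end{equation}
which is the exponential rate of the heat kernel itself.

Several earlier ideas are close to this argument. For $h(t)=t^\alpha$, Al Sayed
and V\'eron \cite{AV} obtain local bounds from one-dimensional barriers. Theirs
are self-similar solutions of the nonlinear equation, and so depend on scaling
invariance. For linear equations, Chung \cite{Ch} and Ferretti \cite{Fe} prove
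uniqueness in the Cauchy problem under the bound
$|u|\le C\exp((a/t)^\alpha+a|x|^2)$, $0<\alpha<1$; our Proposition~\ref{P} is an
estimate of the same nature under a Dini condition. The use of a moving
supersolution of a linear equation is borrowed from the theory of Fisher--KPP
fronts (see \cite{AW}). Indeed $z=u/U$ solves $\prt_tz-\Delta z=b(t)(z-z^q)$ with
$b=-U'/U$, which suggests a front of speed $2\sqrt{b(t)}$, typically of order
$\sqrt{\omega(t)}/t$. None of these results is used in our proofs.\medskip

The energy method is applied twice more in \cite{SV}, and \eqref{gauss} replaces
it in both cases. For the equation
\begin{equation}\label{exp}
\prt_tu-\Delta u+h(t)(e^u-1)=0
\end{equation}
we recover \cite[Theorem 1.3, part 2]{SV}.

\begin{theorem}\label{T2}
Let $h(t)=\exp(-e^{\omega(t)/t})$, with $\omega$ as in Theorem~\ref{T1}. Then
single-point initial blow-up occurs for \eqref{exp}.
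\end{theorem}

For the porous media equation, the logarithm of \eqref{gauss} is a barrier for
the pressure.

\begin{theorem}\label{T3}
Let $q>m>1$ and $h(t)=t^{(q-m)/(m-1)}/\omega(t)$, where $\omega$ is positive,
continuous and nondecreasing on $(0,\infty)$ and
\begin{equation}\label{dinim}
\int_0^1\frac{\omega^{\theta}(s)}{s}\,ds<\infty,\qquad
\theta=\frac{m-1}{2(q-1)} .
\end{equation}
Then the support of $u_\infty(\cdot,t)$ shrinks to $\{0\}$ as $t\to0$. In
particular, single-point initial blow-up occurs for \eqref{eq}.
\end{theorem}

In \cite{SVnote,SV}, condition \eqref{dinim} is required with the smaller
exponent $\frac{m^2-1}{[N(m-1)+2(m+1)](q-1)}$, which is more
restrictive.\medskip

Theorem~\ref{T1} is proved in \S2. The extensions to exponential absorption and
to porous media occupy \S3 and \S4.

\section{Single-point initial blow-up for the semilinear heat equation}

We begin with the classical facts about fundamental solutions. Let
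$E(x,t)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$, and let $g(r)$ stand for $r^q$ or $e^r-1$.
The solution $u_k$ of
\[
\prt_tu-\Delta u+h(t)g(u)=0\quad\text{in }Q,\qquad u(\cdot,0)=k\delta_0,
\]
belongs to $C^{2,1}(Q)$ and satisfies $0\le u_k\le kE$. It exists as soon as
\begin{equation}\label{exist}
\int_0^1\!\!\int_{\R^N}h(t)\,g(kE)\,dx\,dt<\infty .
\end{equation}
(The solutions with data $kE(\cdot,\tau)$ at time $\tau$ lie below $kE$, hence
decrease as $\tau\downarrow0$, and \eqref{exist} gives dominated convergence in
Duhamel's formula.) For $g(r)=r^q$, condition \eqref{exist} reads
$\int_0^1h(t)t^{-N(q-1)/2}dt<\infty$. In the setting of Theorem~\ref{T1} it holds
for every $q$ if $\omega(t)\ge t^\alpha$ near $0$ for some $\alpha<1$, as is
assumed in \cite[Theorem 3.1]{SV}. We make no other use of that assumption.

Since $0\le u_k\le kE$, the function $u=u_k$ satisfies
\begin{equation}\label{sub}
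\left\{\begin{array}{l}
u\in C^{2,1}(Q)\cap C\big(\overline Q\setminus\{(0,0)\}\big),\\[1mm]
\prt_tu-\Delta u\le0\ \text{ in }Q,\qquad u(x,0)=0\ \text{ for }x\neq0 .
\end{array}\right.
\end{equation}
Moreover $u_k$ is bounded for $t\ge\tau>0$, so it lies below the solution of
$v'+hg(v)=0$ with $v(\tau+)=\infty$. For $g(r)=r^q$, letting $\tau\to0$ gives
$u_k\le U$.\medskip

Call $\sigma\in C^1(0,\infty)$ \emph{admissible} if it is positive and
nondecreasing and $\int_0^1\sigma(s)\,ds/s<\infty$. For such a function we put
\[
\rho(t)=2\int_0^t\frac{\sigma(s)}s\,ds,\qquad R(t)=\rho(t)+2\sigma(t),\qquad
\Phi(y,t)=\frac{8\sigma^2(t)-(y-\rho(t))^2}{4t}.
\]
The functions $\sigma$, $\rho$ and $R$ are nondecreasing and tend to $0$ as
$t\to0$.

\begin{proposition}\label{P}
Let $\sigma$ be admissible. If $u$ satisfies \eqref{sub} and
$u\le e^{\sigma^2(t)/t}$ in $Q$, then
\begin{equation}\label{est}
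u(x,t)\le 2N\,e^{\Phi(|x|,t)}\qquad\text{whenever }|x|>R(t).
\end{equation}
\end{proposition}

\Proof \textit{Step 1. The barrier.} By the definition of $R$,
\begin{equation}\label{edge}
\Phi(R(t),t)=\sigma^2(t)/t .
\end{equation}
We have $\Phi_y=-(y-\rho)/2t$ and $\Phi_{yy}=-1/2t$. Since $\rho'=2\sigma/t$,
\begin{equation}\label{HJ}
\Phi_t-\Phi_y^2
=\frac{4\sigma\sigma'}{t}-\frac{2\sigma^2}{t^2}+\frac{(y-\rho)\rho'}{2t}
=\frac{4\sigma\sigma'}{t}+\frac{\sigma\,(y-R)}{t^2}\ge0
\qquad\text{for }y\ge R(t).
\end{equation}
Hence $(\prt_t-\prt_y^2)e^\Phi=(\Phi_t-\Phi_y^2-\Phi_{yy})e^\Phi>0$ for
$y\ge R(t)$.\medskip

\noindent\textit{Step 2. Comparison.} Fix $(a,T)\in Q$ and $d$ with
$R(T)<d<|a|$. Choose new orthonormal coordinates, with origin at $a$ and with the
singular point on the first axis. That point then lies outside the cube
$[-d,d]^N$, so $u\to0$ uniformly on this cube as $t\to0$. Set
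\begin{gather*}
D=\big\{(x,t):\ 0<t\le T,\ \max_i|x_i|\le d-R(t)\big\},\\
w(x,t)=\sum_{i=1}^N\left(e^{\Phi(d-x_i,t)}+e^{\Phi(d+x_i,t)}\right).
\end{gather*}
In $D$ all the numbers $d\pm x_i$ are at least $R(t)$, so $\prt_tw-\Delta w>0$ by
Step 1. On the lateral boundary of $D$ one of them equals $R(t)$, so
$w\ge e^{\sigma^2/t}\ge u$ there by \eqref{edge}.

Suppose that $u-w$ is positive somewhere in $D$. Since $w>0$ and $u\to0$
uniformly as $t\to0$, it attains a positive maximum on $D$, at a point which is
not on the lateral boundary. At that point $\prt_t(u-w)\ge0\ge\Delta(u-w)$, which
contradicts $(\prt_t-\Delta)(u-w)<0$. Thus $u\le w$ in $D$. At the centre of the
cube and at time $T$, the value of $w$ is $2Ne^{\Phi(d,T)}$. Letting
$d\uparrow|a|$ gives \eqref{est}.\qeda

The next statement contains Theorem~\ref{T1}.

\begin{theorem}\label{T1q}
Under the assumptions of Theorem~\ref{T1}, the function $u_\infty$ satisfies
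\eqref{est} for an admissible $\sigma$ depending only on $\omega$ and $q$.
Consequently \eqref{rate} holds.
\end{theorem}

\Proof For $t/2\le s\le t$ we have $\omega(s)/s\le2\omega(t)/t$, so
$H(t)\ge\frac t2e^{-2\omega(t)/t}$. Using $\ln r\le\sqrt r$, we find $A=A(q)>0$
such that
\[
t\ln U(t)\le\frac1{q-1}\left(2\omega(t)+t\ln\frac2{(q-1)t}\right)
\le A\big(\omega(t)+\sqrt t\,\big).
\]
To obtain a $C^1$ majorant we put
\begin{equation}\label{sigma}
\bar\omega(t)=\frac1t\int_t^{2t}\omega(s)\,ds=\int_1^2\omega(ts)\,ds,\qquad
\sigma(t)=\Big(A\big(\bar\omega(t)+\sqrt t\,\big)\Big)^{1/2}.
\end{equation}
The function $\bar\omega$ is $C^1$ and nondecreasing, and
$\omega(t)\le\bar\omega(t)\le\omega(2t)$. Therefore
$\sigma(t)\le\sqrt A\,\big(\sqrt{\omega(2t)}+t^{1/4}\big)$, and $\sigma$ is
admissible by \eqref{dini}. Since $u_k\le U\le e^{\sigma^2/t}$,
Proposition~\ref{P} gives \eqref{est} for every $u_k$, hence for $u_\infty$.

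Finally, let $\delta>0$. For small $t$ we have $R(t)<\delta$, and then
$u_\infty(x,t)\le2Ne^{\Phi(\delta,t)}$ for all $|x|\ge\delta$. Since
$t\,\Phi(\delta,t)\to-\delta^2/4$ as $t\to0$, this proves \eqref{rate}. In
particular $u_\infty(x,t)\to0$ for $x\ne0$.\qeda

\Remark The bound $u_k\le kE$ served only to obtain \eqref{sub} and $u_k\le U$.
Both hold for any nonnegative distributional solution $u$ of \eqref{heat} with
data $k\delta_0$, so no condition at infinity is hidden in the theorem. Indeed
$u$, extended by $0$ for $t<0$, is a subsolution of the heat equation away from
$(0,0)$. It is therefore locally bounded there, and interior regularity gives
\eqref{sub}. Next, in $\{|x|<L\}\times(\tau,T)$ it lies below the usual
Keller--Osserman supersolution
\[
\Big((q-1)\int_\tau^th(s)\,ds\Big)^{-1/(q-1)}
+C\Big(\frac{L}{L^2-|x|^2}\Big)^{2/(q-1)},
\]
where $C$ depends only on $N$, $q$ and $\min_{[\tau,T]}h$. Letting $L\to\infty$
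and then $\tau\to0$ gives $u\le U$.

\section{The equation with exponential absorption}

Let now $u_k$ be the fundamental solutions of \eqref{exp}, with
$h(t)=\exp(-e^{\omega(t)/t})$. Since
$e^{kE}-1\le kE\exp\big(k(4\pi t)^{-N/2}\big)$, condition \eqref{exist} again
holds if $\omega(t)\ge t^\alpha$ near $0$ for some $\alpha<1$. Theorem~\ref{T2}
is a consequence of the following result.

\begin{theorem}
Under the assumptions of Theorem~\ref{T2}, the function $u_\infty$ satisfies
\eqref{est}, with $\sigma$ given by \eqref{sigma} and $A=2$. Consequently
\eqref{rate} holds.
\end{theorem}

\Proof The comparison with flat solutions made in \S2 now gives
\[
u_k(x,t)\le\ln\Big(1+\frac1{e^{H(t)}-1}\Big)\le\ln\Big(1+\frac1{H(t)}\Big).
\]
Put $M=e^{2\omega(t)/t}\ge1$. As before, $H(t)\ge\frac t2e^{-M}$. Since
$\ln(1+r)\le\sqrt r$,
\[
u_k(x,t)\le M+\ln(1+2/t)\le M+\sqrt{2/t}\le Me^{\sqrt{2/t}}\le e^{\sigma^2(t)/t}.
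\]
We apply Proposition~\ref{P} and conclude as in Theorem~\ref{T1q}.\qeda

\section{The porous media equation}

For $q>m>1$, the fundamental solution $u_k$ of \eqref{eq} is a continuous weak
solution in $Q$. It lies below $U$ and below the Barenblatt solution of mass $k$,
whose support is a ball shrinking to $\{0\}$ as $t\to0$. It is a subsolution of
\begin{equation}\label{pme}
\prt_tu-\Delta u^m=0 .
\end{equation}
We use the standard comparison principle for \eqref{pme}
\cite[Chapters 5 and 6]{Va}: in a cylinder with smooth bounded base, if a weak
subsolution and a weak supersolution are nonnegative, continuous up to the
boundary and ordered on the parabolic boundary, then they are ordered in the
cylinder. We prove Theorem~\ref{T3} in the following form.

\begin{theorem}
Under the assumptions of Theorem~\ref{T3} there is $A=A(m,q)>0$ such that
$\sigma=A\bar\omega^\theta$ is admissible and
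\[
u_\infty(x,t)=0\qquad\text{whenever }|x|>\rho(t)+\sqrt8\,\sigma(t).
\]
\end{theorem}

\Proof \textit{Step 1. The barrier.} The monotonicity of $\omega$ gives
\[
(q-1)H(t)\ge(m-1)\,t^{(q-1)/(m-1)}/\omega(t).
\]
Hence, with $\bar\omega$ as in \eqref{sigma} and $A$ large enough,
\begin{equation}\label{press}
\frac m{m-1}\,U^{m-1}(t)<\frac{\sigma^2(t)}t ,
\end{equation}
and $\sigma$ is admissible by \eqref{dinim}. For $\varepsilon>0$ we define, in
the region $G=\{(x,t)\in Q:|x|\ge\varepsilon+R(t)\}$,
\[
P(x,t)=\Phi(|x|-\varepsilon,t),\qquad W=\Big(\frac{m-1}m\,P_+\Big)^{1/(m-1)}.
\]
In $G$ we have $\prt_tP\ge|\nabla P|^2$ by \eqref{HJ}, and
$\Delta P=\Phi_{yy}+(N-1)\Phi_y/|x|<0$. Thus, where $P>0$,
\[
\prt_tW-\Delta W^m
=\frac{W}{(m-1)P}\big(\prt_tP-|\nabla P|^2\big)-W\Delta P\ge0 .
\]
Both $W$ and $\nabla W^m=W\nabla P$ are continuous and vanish on the $C^1$
surface $\{P=0\}$. So $W$ is a weak supersolution of \eqref{pme} in the interior
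of $G$.\medskip

\noindent\textit{Step 2. Comparison.} Fix $k$ and $T>0$. Choose $\tau\in(0,T)$
such that $u_k(x,\tau)=0$ for $|x|\ge\varepsilon$, and $L>\varepsilon+R(T)$ such
that $u_k=0$ for $|x|\ge L$, $t\le T$. By \eqref{edge}, \eqref{press} and
compactness, there is $\eta>0$ such that
\begin{equation}\label{strip}
u_k\le U\le W\qquad\text{if }\ 0\le|x|-\varepsilon-R(t)\le\eta,\quad
\tau\le t\le T .
\end{equation}
Take $\tau=t_0<\dots<t_n=T$ with $R(t_j)-R(t_{j-1})\le\eta$, and apply the
comparison principle successively in the cylinders
\[
\{\varepsilon+R(t_j)<|x|<L\}\times(t_{j-1},t_j]\subset G,\qquad j=1,\dots,n .
\]
On their lateral boundaries $u_k\le W$ by \eqref{strip} and the choice of $L$. On
the bottom of the first one $u_k=0$, and the bottom of each of the others lies in
the top of the preceding one. Hence $u_k(x,T)\le W(x,T)$ for
$|x|\ge\varepsilon+R(T)$. The right-hand side vanishes for
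$|x|\ge\varepsilon+\rho(T)+\sqrt8\,\sigma(T)$, and it remains to let $k\to\infty$
and $\varepsilon\to0$.\qeda

\Remark Our argument gives upper bounds only. It does not decide whether
\eqref{dini} is necessary in Theorem~\ref{T1}, a question recorded in \cite{Sh}.

\end{document}
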